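\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{int}
\begin{document}

\title{Seifert tori, mutation and the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stoimenow and Tanaka's theorem that infinitely many
pairs of non-mutant hyperbolic knots share their colored Jones polynomial. It
needs no computer, no knot diagram and no evaluation of a knot polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Conway's mutation \cite{Co} removes a two-string tangle from a knot and puts it
back after a half turn. Knots related by a sequence of such moves are called
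mutants, and many invariants fail to tell them apart. By a theorem of Morton and
Traczyk \cite{MT}, one of these is the colored Jones polynomial (CJP), which
records the Jones polynomials of all satellites. Problem 1.91(2) of Kirby's list
\cite{Ki} asks whether a simple knot can share its CJP with a knot that is not
one of its mutants. Stoimenow and Tanaka answered this as follows.

\begin{thm}[{\cite[Theorem 1.1]{ST}}]\label{main}
There are infinitely many pairs of hyperbolic (hence simple) knots such that the
two knots in each pair have the same CJP but are not mutants.
\end{thm}

Their proof starts from two 14 crossing knots found in the tables. It compares
the CJP by fusion of trivalent graphs, and excludes mutation by a machine
calculation of the HOMFLY polynomials of Whitehead doubles. The infinite family
then comes from the hyperbolic structure of a limit link, hyperbolic Dehn
surgery, and the behavior of Vassiliev invariants under twisting. The first of
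these steps has a short replacement: the knots are related by a genus~2 mutation
\cite{Ru,DGST}, and this preserves the CJP \cite{CL,DGST,MR}. The other
certificates of non-mutation that we know for such examples are again found by
machine. They use the double branched cover, through its fundamental group
(Matei's appendix to \cite{ST}), its length spectrum \cite{MS}, or its
hyperbolicity, which rules out essential Conway spheres \cite{GLTZ}.

The purpose of this note is to prove Theorem \ref{main} without such
calculations. We keep genus~2 mutation, but apply it to knots for which one
observation replaces the invariants. If $J$ is a non-invertible prime knot with
reverse $-J$, then
\[
(-J)\#J\ \text{ is invertible, while }\ J\#J\ \text{ is not.}
\]
We draw $J\#J$ on a genus one Seifert surface, so that a genus~2 mutation turns
this curve into $(-J)\#J$. We also arrange that the exterior of the surface has
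no essential disks, annuli or tori. Cutting along the surface then shows that
its boundary is hyperbolic and has no mutants except itself. After enough
twisting of a band, the boundary also determines the surface and the curve. The
same argument gives arbitrarily large families of hyperbolic knots in place of
pairs (Corollary \ref{many}); the large families in \cite{ST} consist of
composite knots.

Several ideas are borrowed. Lemma \ref{skein} is known, and is reproved for
completeness. Mutating a connected sum by reversing a summand goes back to
Kearton \cite{Ke}. Myers \cite{My2} obtains hyperbolic knots from Seifert
surfaces with exteriors of the above kind, and Valdez-S\'anchez
\cite[\S8.5]{VS} uses Myers' arcs to build genus one hyperbolic knots on the
boundary of a handlebody. For twist families of hyperbolic knots with unique
Seifert surfaces, compare Brittenham \cite{Br}.

In \S\ref{S2} we treat the CJP, and in \S\ref{S3} hyperbolicity, mutation and
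Seifert surfaces. The examples and the proof of Theorem \ref{main} follow in
\S\ref{S4}.

\section{The colored Jones polynomial and genus 2 handlebodies}\label{S2}

We begin with conventions. Two knots are \emph{equivalent} if some homeomorphism
of $S^3$ carries one to the other, with no condition on orientations. We write
$N(\cdot)$ for a regular neighborhood. Of the CJP we need only one consequence
of its definition: for each color it is a linear combination, with coefficients
independent of the knot, of the Kauffman brackets of the zero-framed parallels
of the knot.

Let $P$ be a round disk with two round holes centered on a diameter, and let $r$
be the reflection in this diameter. Let $H\subset S^3$ be a genus~2 handlebody,
knotted in any way, and identified with $P\times[-1,1]$. Then
\[
\tau:H\to H,\qquad \tau(p,t)=(r(p),-t),
\]
is an orientation-preserving involution. It maps each boundary circle of
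$P\times0$ to itself with reversed direction, so it acts as $-1$ on $H_1(H)$. In
general it does not extend over $S^3$. Linking numbers and polynomials below are
taken in $S^3$.

\begin{lem}[\cite{CL,DGST,MR}]\label{skein}
The map $\tau$ preserves linking numbers of curves in $H$. For every knot
$K\subset H$, the knots $K$ and $\tau K$ have the same CJP.
\end{lem}

\begin{proof}
For disjoint $1$-cycles $x,y$ in $H$ put $d(x,y)=\lk(\tau x,\tau y)-\lk(x,y)$.
Adding to $x$ the boundary of a $2$-chain $c\subset H$ changes both linking
numbers by $\tau c\cdot\tau y=c\cdot y$, and similarly for $y$. So $d$ is a
bilinear form on $H_1(H)$, and hence $d(\tau x,\tau y)=d(-x,-y)=d(x,y)$. But
$\tau^2=1$ gives $d(\tau x,\tau y)=-d(x,y)$. Thus $d=0$.

Project a framed link $L\subset H$ to $P$. The Kauffman relations express $L$ as
a linear combination of links in $P\times0$ whose components are parallel to
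boundary circles. The same relations express $\tau L$ as the same combination of
the images of these links. Each of them is isotopic to its image as an
unoriented framed link, so $L$ and $\tau L$ have equal brackets. Apply this to
the zero-framed parallels of $K$. Since $d=0$, their images are the zero-framed
parallels of $\tau K$.
\end{proof}

\section{Hyperbolic knots without mutants}\label{S3}

\subsection{Excellent manifolds}

Let $X$ be a compact connected orientable $3$-manifold whose boundary is
non-empty and consists of surfaces of genus at least~2. Following Myers, we call
$X$ \emph{excellent} if it is irreducible, has incompressible boundary, contains
no incompressible torus, and every properly embedded incompressible annulus in
it is $\partial$-parallel. We quote two general facts.

\begin{itemize}
\item[(A)] (Myers \cite[Theorem 1.1]{My1}, applied to a knot exterior.) Let $M$
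be $S^3$ or a genus~2 handlebody, and $C$ a knot in its interior. Any two points
of $\partial N(C)$ are joined by a properly embedded arc
$\gamma\subset M\setminus\Int N(C)$ such that
$M\setminus\Int\bigl(N(C)\cup N(\gamma)\bigr)$ is excellent.

\item[(B)] (Scharlemann and Wu \cite{SW}; see also \cite[Theorem 1]{HWZ}.) If
$X$ is excellent, then only finitely many isotopy classes of curves in
$\partial X$ bound an incompressible, $\partial$-incompressible once-punctured
torus in $X$.
\end{itemize}

We also use the simplest case of Myers' gluing lemma \cite{My1}.

\begin{lem}\label{glue}
If a manifold with non-empty boundary is the union of two excellent manifolds
along a common boundary component $F$, then it is excellent.
\end{lem}

\begin{proof}
As $F$ is incompressible, innermost disk arguments move spheres and disks off
$F$. An incompressible annulus or torus that meets $F$ minimally either misses
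$F$ or is cut by it into incompressible annuli. In the second case these are
parallel into $F$, contrary to minimality. So all these surfaces can be moved
into one of the two parts.
\end{proof}

\subsection{Knots of genus one}

Let $G\subset S^3$ be a genus~2 handlebody whose exterior $X$ is excellent. Call
a curve $K\subset\partial G$ an \emph{equator} if $K=\partial S\times0$ for some
product structure $G=S\times[-1,1]$, where $S$ is a once-punctured torus. Then
$S=S\times0$ is a Seifert surface of $K$.

\begin{prp}\label{rigid}
Every equator $K$ is a hyperbolic knot, and has no mutant other than itself.
\end{prp}

\begin{prp}\label{unique}
For all equators $K$ outside finitely many isotopy classes in $\partial G$,
every genus one Seifert surface of $K$ is isotopic to $S$.
\end{prp}

The two proofs start in the same way. Cutting the exterior $E$ of $K$ along $S$
gives a copy of $X$. Its boundary consists of two copies $S_\pm$ of $S$ and an
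annulus $R$ coming from $\partial E$. The core of $R$ corresponds to the curve
$K\subset\partial G$, and we denote it by $K$ as well. Since $\partial X$ is
incompressible, so is $S$. Thus $K$ is non-trivial, has genus one, and is prime.

Let $Q\subset E$ be an incompressible torus, genus one Seifert surface, or
four-holed sphere with meridional boundary. Isotope $Q$ to minimize first
$|\partial Q\cap\partial S|$ and then $|Q\cap S|$. By the innermost disk
argument, no circle of $Q\cap S$ bounds a disk in $Q$. If $Q$ meets $S$, then
$S$ cuts it into \emph{pieces} in $X$, and
\begin{equation}\tag{$*$}\label{star}
\text{every annular piece $A$ is parallel to an annulus $A'\subset\partial X$
meeting both $S_+$ and $S_-$.}
\end{equation}
Indeed, the core of $A$ is essential in $Q$, so $A$ is incompressible and hence
$\partial$-parallel. If $A'$ missed one of $S_\pm$, we could push $A$ through
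the other and reduce $|Q\cap S|$. In particular, if $\partial A$ misses $R$,
then $A'\supset R$, and $A$ runs from $S_+$ to $S_-$.

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $Q$ be an incompressible torus. It meets $S$ because $X$ is excellent, and
all its pieces are annuli. By \eqref{star} they cut off nested solid tori
containing $R$. The innermost piece joins the two copies of the circle of
$Q\cap S$ nearest to $\partial S$. So it closes up to all of $Q$, and its solid
torus closes up to a collar of $\partial E$. Thus $K$ is not a satellite. Nor is
it a torus knot, for then $S$ would be a fiber and $X$ a handlebody. By
Thurston's theorem \cite{Th}, a non-trivial knot of neither kind is hyperbolic.

Next take a sphere meeting the knot in four points, and suppose that its
intersection $Q$ with $E$ is incompressible. Each of the four boundary meridians
meets $\partial S$ once, so $Q\cap S$ contains exactly two arcs. They cut $Q$
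into an annulus, in which all circles of $Q\cap S$ are cores. So again all
pieces are annuli. Let $\beta$ be one of the arcs and $A$ the piece next to it.
One component $b$ of $\partial A$ consists of the copies of $\beta$ in $S_\pm$
and two arcs across $R$. As $b$ bounds no disk in $\partial X$, the arc $\beta$
is essential in $S$, and therefore non-separating. Hence each of $S_+$ and $S_-$
contains a loop crossing $b$ exactly once, and $b$ cannot be isotoped off $K$ in
$\partial X$.

It follows that some arc $\kappa$ of $K\cap A'$ joins the two boundary circles
of $A'$. Both circles then meet $R$, so $A$ is the only piece. The parallelism
between $A'$ and $A$ contains a disk bounded by $\kappa$ and an arc of $A$. This
disk shows that one string of a tangle bounded by our sphere is parallel into
the sphere, in the complement of the other string. The frontier of a
neighborhood of the disk and the string compresses $Q$, a contradiction.

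So whenever $K$ is split into two 2-string tangles, the strings of one of them
are separated by a disk. That tangle is a rational tangle with a possibly
trivial knot tied in each string. We may take it to be the one that is rotated,
since rotating the other gives the same knot. Rational tangles are invariant
under the three half turns. Hence $K$ and its mutant are connected sums of the
same three unoriented knots. As $K$ is prime, only one of these is non-trivial,
and the mutant is $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $Q$ be a genus one Seifert surface. It has minimal genus and so is
incompressible. Put it in the above position, with $\partial Q$ the core $K$ of
$R$. No circle of $Q\cap S$ is parallel to $\partial Q$ in $Q$: otherwise the
piece containing $\partial Q$ would be an annulus with $A'$ on one side of $K$,
contrary to \eqref{star}. So $Q\cap S$ consists of $k\ge0$ parallel
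non-separating circles of $Q$. The annuli between consecutive circles run from
$S_+$ to $S_-$. A loop in $Q$ crossing each circle once therefore passes through
$S$ always in the same direction, and has linking number $\pm k$ with the knot.
But it lies on a Seifert surface, so $k=0$ and $Q\subset X$.

Exclude the finitely many curves given by (B). Then $Q$ is
$\partial$-compressible in $X$. A $\partial$-compression turns it into an
incompressible annulus $A$, which is parallel to an annulus
$A'\subset\partial X$. Up to isotopy, $Q$ is recovered from $A$ by adding a band
$B\subset\partial X$ between the two circles of $\partial A$ and pushing it into
$X$. If $B\subset A'$, then $\partial Q$ bounds a disk in $A'$, which is
impossible. So $B$ lies outside $A'$, and $Q$ is parallel to $A'\cup B$. This is
one of the two halves into which $K$ divides $\partial X$, so $Q$ is isotopic
to~$S$.
\end{proof}

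\section{The examples}\label{S4}

\subsection{Construction}\label{S41}

Let $J$ be the oriented $(3,5,7)$-pretzel knot. It has genus one, so it is
prime, and it is non-invertible by Trotter \cite{Tr}. The prime decomposition of
oriented knots is unique (Schubert \cite{Sc}). Hence $J\#J$ is non-invertible,
and so not equivalent to the invertible knot $(-J)\#J$.

By (A), we can add a $1$-handle to $N(J)$ to get a genus~2 handlebody $H$ with
excellent exterior. Identify $H$ with $P\times[-1,1]$ so that $J$ is a round
circle in $P\times0$ about one hole. Then $\tau$ reverses $J$. Obtain
$C\subset H$ from $J$ by tying a second copy of $J$ into it inside a small ball.
Since $\tau$ preserves the orientation of $H$, it does not change the oriented
type of this local knot. So in $S^3$
\begin{equation}\label{curves}
C=J\#J,\qquad \tau C=(-J)\#J .
\end{equation}

Take an annulus properly embedded in $N(C)$, with core $C$ and framing $1$. By
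(A) again, join its two boundary circles by an arc $\gamma\subset H$ such that,
for $G=N(C)\cup N(\gamma)$, the manifold $H\setminus\Int G$ is excellent. Its
image $H\setminus\Int\tau G$ is excellent too. By Lemma \ref{glue}, both $G$ and
$\tau G$ have excellent exteriors in $S^3$.

Add to the annulus a band along $\gamma$, running across the handle $N(\gamma)$,
so that the result is orientable. This is a once-punctured torus $S$, and
$\partial S$ is an equator of $G$. Consider the self-linking form
$q(x)=\lk(x,x^+)$ on $H_1(S)$, where $x^+$ is the push-off of $x$ from $S$. In a
basis $C,D$ it reads $q(uC+vD)=u^2+luv+nv^2$. Here $l$ is odd because
$C\cdot D=\pm1$, and after adding a multiple of $C$ to $D$ we have $l=1$. A full
twist of the band inside $N(\gamma)$ changes $n$ by $\pm1$ and leaves the other
coefficients alone. So for each $n\ge2$ we get a surface $S_n\subset G$ which
contains $C$ and has
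\begin{equation}\label{form}
q(uC+vD)=u^2+uv+nv^2=\bigl(u+\tfrac v2\bigr)^2+\bigl(n-\tfrac14\bigr)v^2 .
\end{equation}
By Lemma \ref{skein}, $\tau S_n$ has the same form in the basis $\tau C,\tau D$.
Our pairs are $K_n=\partial S_n$ and $\tau K_n$.

\subsection{Distinguishing the knots}

\begin{proof}[Proof of Theorem \ref{main}]
The knots $K_n$ and $\tau K_n$ have the same CJP by Lemma \ref{skein}. They are
equators of $G$ and $\tau G$, so by Proposition \ref{rigid} each is hyperbolic
and is its own only mutant. By \eqref{form} both have determinant $4n-1$. Thus
different $n$ give different pairs, and in particular the curves
$K_n\subset\partial G$ are pairwise non-isotopic. By Proposition \ref{unique},
$S_n$ is the only genus one Seifert surface of $K_n$ once $n$ is large.

It remains to see that for such $n$ the knots $K_n$ and $\tau K_n$ are not
equivalent. Otherwise, by uniqueness, some homeomorphism $f$ of $S^3$ carries
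$\tau S_n$ onto $S_n$. It preserves $|q|$. By \eqref{form} the only classes on
$S_n$ with $|q|=1$ are $\pm C$, so $f(\tau C)$ is homologous to $\pm C$ on
$S_n$. Homologous non-separating simple closed curves on a once-punctured torus
are isotopic. So $\tau C$ and $C$ are equivalent knots, which contradicts
\eqref{curves}.
\end{proof}

We allowed $f$ to reverse orientation, so $K_n$ is not a mutant of the mirror
image of $\tau K_n$ either. Repeating the construction gives more.

\begin{corr}\label{many}
For every $m$ there are infinitely many families of $m$ genus one hyperbolic
knots which have the same CJP and are pairwise not mutants.
\end{corr}

\begin{proof}
Like $H$, the handlebody $G$ is a solid torus with a $1$-handle added. So the
step from $(H,J)$ to $(G,C)$ in \S\ref{S41} can be iterated, tying in one more
copy of $J$ each time. This gives handlebodies
$H=H_1\supset\dots\supset H_{2m}$ with knots $C_j\subset H_j$, where $C_j$ is
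the sum of $j$ copies of $J$, and involutions $\tau_j$ of $H_j$ reversing $C_j$.
Build the surfaces $S_n$ in $H_{2m}$, and consider the knots
$\tau_j(\partial S_n)$ for $1\le j\le m$. As before, they have the same CJP and
determinant $4n-1$, and each is hyperbolic and its own only mutant. For large
$n$, each determines the curve $\tau_jC_{2m}$ up to equivalence. This curve is
the sum of $j$ copies of $-J$ and $2m-j$ copies of $J$. The multiplicities
$\{j,2m-j\}$ of its oriented prime factors are unchanged by reversal and
mirroring, and they determine $j$.
\end{proof}

\begin{rem}
Our knots depend on the arcs supplied by (A), and we give no bound on their
crossing numbers. The examples in \cite{ST} have the advantage of being small
and explicit. They also exhibit coincidences of HOMFLY and Kauffman polynomials,
which are not part of Theorem \ref{main} and which we do not claim for our
pairs.
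\end{rem}

\begin{thebibliography}{DGST}

\bibitem[Br]{Br} M.~Brittenham, \emph{Knots with unique minimal genus Seifert
surface and depth of knots}, arXiv:math/0209138.

\bibitem[Co]{Co} J.~H.~Conway, \emph{An enumeration of knots and links, and some
of their algebraic properties}, in: Computational Problems in Abstract Algebra,
Pergamon, 1970, 329--358.

\bibitem[CL]{CL} D.~Cooper and W.~B.~R.~Lickorish, \emph{Mutations of links in
genus 2 handlebodies}, Proc. Amer. Math. Soc. \textbf{127} (1999), 309--314.

\bibitem[DGST]{DGST} N.~M.~Dunfield, S.~Garoufalidis, A.~Shumakovitch and
M.~Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation},
New York J. Math. \textbf{16} (2010), 99--123; erratum, \textbf{18} (2012),
75--77.

\bibitem[GLTZ]{GLTZ} S.~Garoufalidis, S.~Y.~Li, D.~Tubbenhauer and V.~L.~Zhang,
\emph{Table of mutant knots with at most 16 crossings}, arXiv:2611.40636.

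\bibitem[HWZ]{HWZ} J.~Hass, S.~Wang and Q.~Zhou, \emph{On finiteness of the
number of boundary slopes of immersed surfaces in 3-manifolds}, Proc. Amer.
Math. Soc. \textbf{130} (2002), 1851--1857; arXiv:math/0002002.

\bibitem[Ke]{Ke} C.~Kearton, \emph{Mutation of knots}, Proc. Amer. Math. Soc.
\textbf{105} (1989), 206--208.

\bibitem[Ki]{Ki} R.~Kirby (ed.), \emph{Problems in low-dimensional topology},
in: Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.2},
1997, 35--473.

\bibitem[MS]{MS} A.~Moore and L.~Starkston, \emph{Genus two mutant knots with
the same dimension in knot Floer and Khovanov homologies}, Algebr. Geom. Topol.
\textbf{15} (2015), 43--63.

\bibitem[MR]{MR} H.~R.~Morton and N.~Ryder, \emph{Invariants of genus 2
mutants}, J. Knot Theory Ramifications \textbf{18} (2009), 1423--1438.

\bibitem[MT]{MT} H.~R.~Morton and P.~Traczyk, \emph{The Jones polynomial of
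satellite links around mutants}, in: Braids, Contemp. Math. \textbf{78} (1988),
587--592.

\bibitem[My1]{My1} R.~Myers, \emph{Excellent 1-manifolds in compact
3-manifolds}, Topology Appl. \textbf{49} (1993), 115--127.

\bibitem[My2]{My2} R.~Myers, \emph{Concordance of Seifert surfaces},
arXiv:1701.00516.

\bibitem[Ru]{Ru} D.~Ruberman, \emph{Mutation and volumes of knots in $S^3$},
Invent. Math. \textbf{90} (1987), 189--215.

\bibitem[SW]{SW} M.~Scharlemann and Y.-Q.~Wu, \emph{Hyperbolic manifolds and
degenerating handle additions}, J. Austral. Math. Soc. Ser. A \textbf{55}
(1993), 72--89.

\bibitem[Sc]{Sc} H.~Schubert, \emph{Die eindeutige Zerlegbarkeit eines Knotens
in Primknoten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949), no.~3,
57--104.

\bibitem[ST]{ST} A.~Stoimenow and T.~Tanaka, \emph{Mutation and the colored
Jones polynomial}, with an appendix by D.~Matei, arXiv:math/0607794.

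\bibitem[Th]{Th} W.~P.~Thurston, \emph{Three dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982),
357--381.

\bibitem[Tr]{Tr} H.~F.~Trotter, \emph{Non-invertible knots exist}, Topology
\textbf{2} (1963), 275--280.

\bibitem[VS]{VS} L.~G.~Valdez-S\'anchez, \emph{The Kakimizu complex for genus
one hyperbolic knots in the 3-sphere}, arXiv:2311.09421.

\end{thebibliography}

\end{document}
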